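\documentclass{article}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\h{{\bf h}}
\def\Ric{\operatorname{Ric}}
\def\scal{\operatorname{scal}}
\def\tr{\operatorname{tr}}
\def\Div{\operatorname{div}}
\def\Av{\operatorname{Av}}

\begin{document}

\title{Complete Globally Hyperbolic Lorentzian Manifolds:\\
Special Holonomy Groups and the Energy Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The connected holonomy groups of Riemannian manifolds are described by the theorems of de~Rham and Berger~[1]. In Lorentzian geometry there are also the {\it special\/} holonomy groups, which preserve a null line but no nonzero proper nondegenerate subspace. Throughout, holonomy means restricted holonomy, and our Lorentzian manifolds are smooth, connected, and of dimension $n+2\geq3$.

B\'erard-Bergery and Ikemakhen~[2] divided the special groups $G$ into four types, recalled in Section~2, and attached to each an {\it orthogonal part\/} $H\subset SO(n)$. Leistner~[3] proved that $H$ is a Riemannian holonomy group, and Galaev~[4] realized all the candidates by metrics. Thus
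$$
H=H_1\times\dots\times H_r,\qquad \R^n=\R^{n_0}\oplus\R^{n_1}\oplus\dots\oplus\R^{n_r},
$$
where $H$ fixes $\R^{n_0}$ and the {\it factor\/} $H_i\subset SO(n_i)$ is an irreducible Riemannian holonomy group. We call a factor {\it Ricci-flat\/} if it is $SU(m)$, $Sp(m)$, $G_2$, or $Spin(7)$, and {\it generic\/} if it is $SO(k)$ or $U(m)$, all in their standard representations. The other factors are called {\it rigid}. These are $Sp(m)Sp(1)$ with $m\geq2$ and the remaining isotropy groups of symmetric spaces.

Baum and M\"uller~[5] asked which special groups occur on globally hyperbolic manifolds with good completeness properties. Baza\u\i{}kin~[6] constructed globally hyperbolic examples of all four types, provided that no factor of $H$ is the isotropy group of a K\"ahler symmetric space of higher rank. Other global constructions appear in [7,\,8]. The interest in global hyperbolicity comes from general relativity, where the metric must also solve the Einstein equations, or at least satisfy an energy condition. One therefore wants to know which groups survive this requirement.

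For Einstein metrics the local answer is due to Galaev~[9]. Globally, Penrose~[10] discovered that plane gravitational waves are not globally hyperbolic. Extending~[11], Cairo~[12] recently proved that a strongly causal, geodesically and transversally complete Ricci-flat four-manifold with a parallel null vector field is covered by a plane wave. Ammann, Gl\"ockle, and Kr\"oncke~[13] proved a local splitting theorem for spatially compact waves with null Ricci curvature and the dominant energy condition. These global results assume a parallel null vector field, together with either dimension four or compact wave fronts. We make none of these assumptions.

Recall that the {\it null\/} ({\it strong\/}) {\it energy condition\/} says that $\Ric(w,w)\geq0$ for all null (timelike) $w$. The {\it dominant energy condition\/} says that $\Ric-\frac12\scal\cdot g$ is nonnegative on pairs of future causal vectors. By {\it complete\/} we mean geodesically complete. We prove the following.

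\vskip0.2cm

{\bf Theorem}. {\it Let $G$ be a special Lorentzian holonomy group with orthogonal part $H$.

{\rm(a)} $G$ is the holonomy group of a complete globally hyperbolic manifold satisfying the null energy condition if and only if $G$ is of Type~$1$ or~$2$, and either $n_0>0$ or some factor of $H$ is not rigid. The same holds for the strong energy condition.

{\rm(b)} $G$ is the holonomy group of a complete globally hyperbolic manifold satisfying the dominant energy condition if and only if $G$ is as in {\rm(a)} and, in the case of Type~$1$, $H$ has a factor that is not Ricci-flat.

{\rm(c)} If $G$ is the holonomy group of a complete globally hyperbolic Einstein manifold, then this manifold is Ricci-flat, $G=H\ltimes\R^n$, and $H$ is a nonempty product of the groups
$$
SO(k)\ (k\geq4),\quad SU(m),\quad Sp(m)\ (m\geq2),\quad G_2,\quad Spin(7).
$$
Conversely, every such group with $n_0=0$ occurs.}

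\vskip0.2cm

In particular, a complete globally hyperbolic Einstein manifold with special holonomy has dimension at least six, and in dimension six the groups are exactly $SO(4)\ltimes\R^4$ and $SU(2)\ltimes\R^4$. A complete globally hyperbolic Ricci-flat four-manifold is flat or has holonomy $SO_0(3,1)$. In every dimension, a globally hyperbolic Ricci-flat manifold of Type~1 is incomplete, although such metrics exist locally~[9].

Parts (a) and (b) are complete classifications. Part (c) leaves one question open: we do not decide whether a trivial summand $\R^{n_0}\neq0$ can accompany the listed factors on an Einstein manifold.

Section~2 constructs the examples. Section~3 contains the main step, which converts global hyperbolicity into an integral estimate on the wave fronts, with no hypothesis on the metric at infinity. Section~4 excludes the remaining groups.

\section{Construction of Complete Metrics with Special Holonomy Groups}

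A simply connected manifold $(N,g)$ with special holonomy carries a parallel null line field $L$. The bundle $E=L^\perp/L$ has holonomy group $H$, whose Lie algebra we denote by $\h$. The stabilizer of a null line has Lie algebra $(\R\oplus{\bf so}(n))\ltimes\R^n$. Its element $(a,A,X)$ acts on $L$ by $a$ and on $E$ by $A$. The {\it translation\/} $(0,0,X)$ sends $Y\in L^\perp$ to $\langle X,Y\rangle$ times a fixed vector of $L$. The four types of holonomy algebras are:

Type 1: $(\R\oplus\h)\ltimes\R^n$;

Type 2: $\h\ltimes\R^n$;

Type 3: $\{(\phi(A),A,X)\mid A\in\h,\ X\in\R^n\}$;

Type 4: $\{(0,A,X+\psi(A))\mid A\in\h,\ X\in\R^m\}$, where $\h\subset{\bf so}(m)$ and $m<n$.

\noindent Here $\phi:\h\to\R$ and $\psi:\h\to\R^{n-m}$ are surjective linear maps vanishing on $[\h,\h]$.

Consider a metric in Walker form
\begin{equation}\label{g}
g=-2\,du\,dv+2\Phi(u,v,x)\,du^2+h,\qquad h=h_{ij}(u,x)\,dx^idx^j .
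\end{equation}
The null fields $V=\partial_v$ and $U=\partial_u+\Phi\partial_v$ are taken to be future directed, and $V$ spans $L$. The letters $X,Y,W$ denote vectors tangent to the levels of $(u,v)$; we identify these tangent spaces with $E$. The symbols $D$, $d$, $\Div$, and $\Delta$ refer to $h$. Put
$$
K=\tfrac12\partial_uh,\qquad\theta=\tr K,\qquad c=-\Phi_{vv}.
$$
Let $R$ and $\Omega$ be the curvatures of $TN$ and $E$, and put $P(W)=\Omega(U,W)$. The following formulas are standard; compare~[14].

\vskip0.2cm

{\bf Lemma 1}. {\it We have $R(V,X)=0$ and $\Omega(V,U)=0$, while $\Omega(X,Y)$ is the curvature of $h$. Furthermore,
\begin{equation}\label{con}
\begin{gathered}
\nabla V=-\Phi_v\,du\otimes V,\qquad\nabla_XY=D_XY+K(X,Y)V,\\
\nabla_XU=KX,\qquad\nabla_VU=0,\qquad\nabla_UU=\Phi_vU-D\Phi;
\end{gathered}
\end{equation}
\begin{equation}\label{cur}
\begin{gathered}
g(P(W)X,Y)=g(R(X,Y)U,W)=(D_XK)(Y,W)-(D_YK)(X,W),\\
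R(V,U)U=\Phi_{vv}U-D\Phi_v,\\
R(X,U)U=X(\Phi_v)U-D_XD\Phi+(\Phi_vK-\partial_uK-K^2)X;
\end{gathered}
\end{equation}
\begin{equation}\label{ric}
\begin{gathered}
\Ric(V,\cdot)=c\,du,\qquad\Ric(X,Y)=\Ric_h(X,Y),\\
\Ric(U,X)=(\Div K-d\theta-d\Phi_v)(X),\\
\Ric(U,U)=\theta\Phi_v-\Delta\Phi-\partial_u\theta-|K|^2 .
\end{gathered}
\end{equation}
In the last line of \eqref{cur}, $K$ is regarded as an endomorphism.}

\vskip0.2cm

{\bf Proof}. The Christoffel symbols give \eqref{con}. For coordinate fields $X$ we have $[X,U]=X(\Phi)V$ and $[V,U]=\Phi_vV$. Substituting in the definition of curvature gives \eqref{cur} and the first assertions. Taking traces gives \eqref{ric}. $\square$

\medskip
Every null vector outside $L$ is a multiple of some $w_X=U+X+\frac12|X|^2V$. Thus the null energy condition is
\begin{equation}\label{nec}
q(X):=\Ric(U,U)+2\Ric(U,X)+\Ric_h(X,X)+c|X|^2\geq0\quad\mbox{for all }X.
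\end{equation}
The strong energy condition is \eqref{nec} together with $c\geq0$. On the pair $w_{X+Y}$, $w_{X-Y}$ the tensor $\Ric-\frac12\scal\cdot g$ equals $q(X)+(\scal_h-c)|Y|^2-\Ric_h(Y,Y)$. Hence the dominant energy condition is \eqref{nec} together with
\begin{equation}\label{dec}
\Ric_h+c\,h\leq\scal_h\cdot h .
\end{equation}

\vskip0.2cm

{\bf Theorem 1}. {\it All existence assertions of the main theorem are realized by metrics \eqref{g} on $\R^2\times M$, where $(M,h)$ is a complete simply connected Riemannian manifold and $h$ does not depend on $u$.}

\vskip0.2cm

The proof occupies the rest of this section. Denote by $\mathsf d$ the distance from a fixed point of $M$. The next lemma is a variant of a criterion of Flores and S\'anchez~[15], in which $\Phi$ may depend on $v$.

\vskip0.2cm

{\bf Lemma 2}. {\it Suppose that $\Phi=0$ for $|u|\geq1$ and that
$$
|\Phi_v|\leq C,\qquad|D\Phi|\leq C(1+\mathsf d),\qquad|\Phi(u,0,x)|\leq C(1+\mathsf d^{3/2}).
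$$
Then $(\R^2\times M,g)$ is complete and globally hyperbolic.}

\vskip0.2cm

{\bf Proof}. A geodesic satisfies $\ddot u=-\Phi_v\dot u^2$ and $D_t\dot x=\dot u^2D\Phi$. If $\dot u=0$, it is a geodesic of the product metric. Otherwise the first equation keeps $|\dot u|$ between positive constants, and the second bounds $x$ and $\dot x$ on finite intervals. The constancy of $g(\dot\gamma,\dot\gamma)$ then gives $|\dot v|\leq C'(1+|v|)$ on these intervals. This proves completeness.

On a future causal curve we have $\dot u\geq0$, $e:=\dot v-\Phi\dot u\geq0$, and $|\dot x|^2\leq2e\dot u$. In particular the curve is not closed. Fix its endpoints and let $\ell$ be the length of its projection to $M$. Write $\Phi=av+\Phi(u,0,x)$ along the curve and put $b=\exp(-\int a\,du)$. This factor lies between fixed positive constants, and
$$
\frac{d}{dt}(bv)=b\bigl(e+\Phi(u,0,x)\dot u\bigr).
$$
Therefore $\ell^2\leq C_1\int e\,dt\leq C_2(1+\ell^{3/2})$. This bounds $\ell$, and then the total variation of $v$. So the causal curves between two given points have bounded length in the complete metric $du^2+dv^2+h$. By the limit curve theorem the causal diamonds are compact, which together with causality gives global hyperbolicity~[16]. $\square$

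\vskip0.2cm

{\bf Lemma 3}. {\it Each of the groups $SO(k)$ with $k\geq4$, $SU(m)$, $Sp(m)$, $G_2$, and $Spin(7)$ is the holonomy group of a complete simply connected Ricci-flat manifold carrying a nonconstant harmonic function of growth $O(\mathsf d^{3/2})$.}

\vskip0.2cm

{\bf Proof}. For $SO(k)$ take the Riemannian Schwarzschild metric
$$
Q^{-1}d\rho^2+Q\,dt^2+\rho^2g_{S^{k-2}},\qquad Q=1-\rho^{3-k},
$$
on $\R^2\times S^{k-2}$. The eigenvalues $-Q''/2$, $-Q'/(2\rho)$, and $(1-Q)/\rho^2$ of its curvature operator are nonzero, so the holonomy is $SO(k)$. For $G_2$ and $Spin(7)$ take the Bryant--Salamon metrics on bundles over $S^4$ [17,\,18].

In all three cases $M$ is a vector bundle over a unit sphere $S^l$, with a radial function $\rho\geq1$ comparable to $1+\mathsf d$. The levels of $\rho$ are orbits of an isometry group. They map to $(S^l,a\rho^2g_{S^l})$ by Riemannian submersions with totally geodesic fibers. On radial functions $\Delta=\omega^{-1}\partial_\rho\,\omega Q\,\partial_\rho$, where $Q=1-\rho^{-\nu}$ with $\nu>0$, and $\omega=\rho^eQ^j$. The constants are, respectively,
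$$
(l,a,e,j)=(k-2,1,k-2,0),\quad(4,\tfrac12,6,\tfrac12),\quad(4,\tfrac9{20},7,1).
$$
The product of $y(\rho)$ and a linear function on $S^l$ is harmonic if $\Delta y=ly/(a\rho^2)$. To obtain a smooth positive solution $y$, solve the Dirichlet problem on $\{\rho\leq2\}$ with boundary value~$1$ and continue by the ordinary differential equation. In each case $l/a<\frac32(e+\frac12)$. Hence $z=\rho^{3/2}$ satisfies $\Delta z\geq lz/(a\rho^2)$ for large $\rho$, and there $\omega Qz^2(y/z)'$ is nonincreasing. As $1/(\omega Qz^2)$ is integrable at infinity, $y=O(\rho^{3/2})$.

For $SU(m)$ with $m\geq3$ take Stenzel's Ricci-flat K\"ahler metric~[19] on the quadric $\sum z_j^2=1$ in $\C^{m+1}$. It is asymptotically conical, with $\mathsf d$ comparable to $|z|^{(m-1)/m}$ at infinity. So $\operatorname{Re}z_1$ is a suitable function. The real points form a totally geodesic round Lagrangian sphere, so the holonomy contains $SO(m)$. This group is irreducible on $\C^m$ and preserves no complex symplectic form. By Berger's theorem the holonomy is $SU(m)$.

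For $Sp(m)$, including $Sp(1)=SU(2)$, take the Taubian--Calabi metric~[20]. It is the complete hyper-K\"ahler quotient of $\HH^m\times\HH$ by the action $(z,y)\mapsto(e^{it}z,y+t)$, and is diffeomorphic to $\HH^m$. Each component of $\operatorname{Im}y$ descends to a nonconstant function with bounded gradient. This function is harmonic, being the real part of a function holomorphic for one of the complex structures. The group $U(m)$ acts isometrically, fixes the origin, and is irreducible over $\HH$ on the tangent space there. So the metric is flat or has holonomy $Sp(m)$. It is not flat, since real translations of $y$ induce a nonzero bounded Killing field with a zero. $\square$

\medskip
We now choose $M$ with holonomy $H$, and the function $\Phi$. Since $K=0$, the bundle $E$ with its connection is the pullback of $TM$. Thus the orthogonal part is $H$. Fix a nonzero smooth function $0\leq\chi(u)\leq1$ supported in $(-1,1)$.

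\medskip
{\bf Einstein metrics}. Let $M$ be a product of manifolds $M_i$ from Lemma~3, with harmonic functions $\varphi_i$, and put $\Phi=\chi\sum\varphi_i$. The metric is Ricci-flat by \eqref{ric}, and $V$ is parallel. The Cheng--Yau gradient estimate~[21] gives $|D\varphi_i|=O(\mathsf d^{1/2})$, so Lemma~2 applies. Since $M_i$ is irreducible, $D^2\varphi_i\not\equiv0$. By \eqref{cur} the holonomy algebra contains a nonzero translation in each $\R^{n_i}$. Its translations form an $H$-invariant subspace, so it equals $\h\ltimes\R^n$.

\medskip
For the remaining cases let $M$ be the product of $\R^{n_0}$ with the following manifolds. For a Ricci-flat factor we use Lemma~3, and for a rigid factor a compact symmetric space. For a generic factor we use either $S^k$ or $\C P^m$, or a noncompact manifold of positive curvature, namely a paraboloid or Klembeck's metric on $\C^m$~[22]. Then $\Ric_h\geq0$, and under the hypothesis of (a) we may take $M$ noncompact.

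Put $F(t)=\ln(1+e^t)$. A Busemann function $b$ on $M$ is subharmonic and has $|Db|=1$ almost everywhere. Hence $\Delta F(b)\geq F''(b)>0$ weakly. Applying the heat semigroup, we obtain a smooth function $w=e^\Delta F(b)$ with $|Dw|\leq1$ and $\Delta w>0$. Lemma~2 applies to all the functions $\Phi$ below.

\medskip
{\bf Type 2}. Put $\Phi=\chi\cdot(-w+\varepsilon\beta(x))$, where $\beta$ has compact support. We can choose $\beta$ and a small $\varepsilon$ so that $\Delta\Phi\leq0$ and $D^2\Phi$ is nondegenerate at some point. All three energy conditions hold. The field $V$ is parallel, and the operators $R(X,U)$ span the translations.

\medskip
{\bf Type 1}. Put $\Phi=\delta\chi\cdot(-F(v+w)+\varepsilon\beta(v,x))$, where $\delta>0$ and $\beta$ has compact support. For $\varepsilon=0$ we have $c=\delta\chi F''$ and
$$
q(X)=\delta\chi\bigl(F'\Delta w+F''|Dw+X|^2\bigr)+\Ric_h(X,X).
$$
The bracket is a positive definite form in $(1,X)$. So the strong energy condition holds for all small $\varepsilon$. Choose $\beta$ and $\varepsilon$ so that the Hessian of $\Phi$ in $(v,x)$ is nondegenerate at some point. By \eqref{cur} the operators $R(V,U)$ and $R(X,U)$ then span all elements $(a,0,X)$, and the holonomy is of Type~1.

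If $M$ also has a compact factor of positive Ricci curvature, then \eqref{dec} holds for small $\delta$. Under the hypothesis of (b) this can be arranged, unless $n_0=0$ and $H$ is a single generic factor. In that case take $M$ noncompact of positive curvature and $\Phi=\chi\cdot(-w+\varepsilon\beta(v,x))$, again with a nondegenerate Hessian at some point. Since $\Delta w>0$ and $0<\Ric_h<\scal_h\cdot h$, both \eqref{nec} and \eqref{dec} hold for small $\varepsilon$. Theorem~1 is proved.

\section{Achronal Sections of the Null Foliation}

From now on $(N,g)$ is complete and globally hyperbolic, satisfies the null energy condition, and has a parallel null line field $L$. Passing to the universal cover, we assume $N$ simply connected.

We use standard causality theory~[23]. The Lorentzian distance $\tau$ is finite and continuous, and its positive values are attained by timelike geodesics. No causal curve that is inextensible to the past or to the future stays in a compact set. Fix a smooth spacelike Cauchy hypersurface $\Sigma$~[24]. It is simply connected.

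The integral curves of $L$, called {\it generators}, are complete null geodesics. Each meets $\Sigma$ exactly once, which defines a projection $\pi:N\to\Sigma$. The distribution $L^\perp$ induces a transversely oriented foliation of $\Sigma$ of codimension one. Let $u$ define this foliation in a chart, extend $u$ by $\pi$, and choose its sign so that $V=-\operatorname{grad}u$ is future directed. The tensor $\nabla du$ is symmetric and $L$ is parallel, so $\nabla du$ is a multiple of $du^2$. Hence $V$ is parallel along $L^\perp$, and its flow changes $g$ only by multiples of $du^2$. Take $x$ constant along the orthogonal trajectories of the foliation of $\Sigma$, and let $v$ be the flow parameter. We obtain \eqref{g} over the chart, with
$$
v\in\R,\qquad\Sigma=\{v=0\},\qquad\Phi(u,0,x)>0.
$$
In the same way, keeping $u$, we can adapt coordinates \eqref{g} to any hypersurface transversal to $L$. This does not change $\Phi_v$, by \eqref{con}.

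A {\it front\/} $S$ is the universal cover of a leaf in $\Sigma$, with the metric $h$. By \eqref{con}, geodesics tangent to $L^\perp$ project to geodesics of the leaves. So the fronts are complete. The field $V$ extends to a parallel field over $S$, and then $v$, $K$, and $\theta$ are defined over all of $S$. A function $f$ on $S$ defines an immersed spacelike {\it cross-section\/} $v=f(x)$. Its second fundamental form is $K[f]V$ and its mean curvature vector is $\theta[f]V$, where
$$
K[f]=K+D^2f,\qquad\theta[f]=\theta+\Delta f .
$$

\vskip0.2cm

{\bf Lemma 4}. {\it Every front has $\Ric_h\geq0$.}

\vskip0.2cm

{\bf Proof}. Otherwise \eqref{nec} gives $c\geq c_0>0$ for all $v$ over a small chart, and so $\Phi\leq C-c_0v^2/4$ there. Consider the null curve with constant $x$ and $dv/du=\Phi$, starting at a very negative $v$. It reaches $v=-\infty$ before leaving the chart. Thus it is future inextensible and stays in the past of $\Sigma$, which is impossible. $\square$

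\medskip
We may therefore use the following facts on the fronts~[21], with constants depending only on $n$. Here $\Av$ denotes the mean value. The volume of balls is doubling. A positive harmonic function $w$ on $B(x,\rho)$ has $|D\ln w|(x)\leq C/\rho$ (Cheng--Yau). A nonnegative subharmonic function has $w(x)\leq C\Av_{B(x,\rho)}w$ (Li--Schoen). The heat kernel satisfies $k_t(x,y)\geq C^{-1}/\operatorname{vol}B(x,\rho)$ for $y\in B(x,\rho)$ and $\rho^2\leq t\leq2\rho^2$ (Li--Yau).

\vskip0.2cm

{\bf Theorem 2}. {\it Suppose that $c\geq0$ on $N$. Let $I\times\{x_0\}$ be a compact segment in a chart of $\Sigma$. There is $\mu\in L^1(I)$ with the following property. For almost every $u\in I$ there are smooth functions $f_j$ on the front through $(u,x_0)$, and radii $\rho_j\to\infty$, such that
$$
\Av_{B(x_0,\rho_j)}|K[f_j]|^2\leq\mu(u).
$$}

{\bf Proof}. Fix $s>0$. On every front we shall solve the equation
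\begin{equation}\label{eq}
\theta[f]=f/s .
\end{equation}
It is one implicit time step of the mean curvature flow in a null hypersurface, a flow studied in~[25]. The point is that the solutions on different fronts fit together into an achronal set.

The field $Z=v\partial_v$ does not depend on the chart, and \eqref{eq} says that the mean curvature vector is $Z/s$. Since $\Phi$ is concave in $v$,
\begin{equation}\label{conc}
\Phi-v\Phi_v\geq\Phi(u,0,x)>0,\qquad\Phi\leq C(1+|v|),
\end{equation}
with $C$ locally uniform on $\Sigma$. Therefore
$$
{\cal L}_Zg=g-h-2(\Phi-v\Phi_v)\,du^2\leq g .
$$
For a timelike geodesic $\gamma:[0,1]\to N$ of length $\ell$ this gives
\begin{equation}\label{Z}
g(Z,\dot\gamma(1))-g(Z,\dot\gamma(0))\leq-\ell^2/2 .
\end{equation}

The next lemma is a second variation argument in the manner of Frankel~[26].

\vskip0.2cm

{\bf Lemma 5}. {\it Let $\Pi_0,\Pi_1$ be open pieces of cross-sections, with mean curvature vectors ${\cal H}_0,{\cal H}_1$. Suppose that $\tau$ has a positive local maximum on $\Pi_0\times\Pi_1$, realized by a geodesic $\gamma:[0,1]\to N$. Then
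$$
g({\cal H}_1,\dot\gamma(1))\geq g({\cal H}_0,\dot\gamma(0)).
$$
If $\Pi_0$ is replaced by a point, then $g({\cal H}_1,\dot\gamma(1))\geq-n$.}

\vskip0.2cm

{\bf Proof}. The geodesic is orthogonal to the cross-sections. So their tangent spaces equal $(L+\R\dot\gamma)^\perp$, which is parallel along $\gamma$. Let $e_a$ be a parallel orthonormal basis of this space. Let $w$ be the null vector in $\dot\gamma+L$. Since $R(V,e_a)=0$,
$$
\sum_ag(R(e_a,\dot\gamma)\dot\gamma,e_a)=\Ric(w,w)\geq0.
$$
Summing the second variations of length along the fields $e_a$ gives
$$
0\leq g({\cal H}_1,\dot\gamma(1))-g({\cal H}_0,\dot\gamma(0))-\int_0^1\Ric(w,w)\,dt .
$$
For a point, the fields $te_a$ give $0\leq g({\cal H}_1,\dot\gamma(1))+n-\int_0^1t^2\Ric(w,w)\,dt$. $\square$

\vskip0.2cm

{\bf Lemma 6}. {\it There is an achronal set $\Gamma_s$ meeting each generator once, which over every front is the graph of a smooth solution $f$ of \eqref{eq}. On each compact part of a chart, $|f|\leq C(1+s)$ with $C$ independent of $s$.}

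\vskip0.2cm

{\bf Proof}. Put $\tau_+(z)=\max_{y\in\Sigma}\tau(y,z)$. The maximum is attained and is continuous in $z$, because the past of a compact set meets $\Sigma$ in a compact set. On a generator, $\tau_+$ vanishes for $v\leq0$. It is positive and strictly increasing for $v>0$, because $\Sigma$ is spacelike and a causal curve with a corner does not maximize length.

Fix a small $\delta>0$ and let $a>0$. Consider the curve with constant $x$ and $dv/du=C(1+v)+a$ starting on $\Sigma$. When $u$ has increased by $\delta$, we have $v\leq C'(1+a)$, and by \eqref{conc} the length is at least $\delta\sqrt{2a}$. It follows that $\{\tau_+^2=2ns\}$ is the graph of a continuous function $b_s^+$ with $0<b_s^+\leq C(1+s)$ locally. Reversing time, we obtain $\tau_-$ and $b_s^-<0$.

Suppose that a smooth function $\varphi$ on a front touches $b_s^+$ from below, and let $z$ be the common point of the graphs. Let $\gamma$ realize $\tau_+(z)$, and put $\lambda=-g(V,\dot\gamma(1))>0$. The distance from $\gamma(0)$ has a local maximum on the graph of $\varphi$ at $z$. Lemma~5 gives $\lambda\theta[\varphi]\leq n$. Since $Z=0$ on $\Sigma$, \eqref{Z} gives $\lambda\varphi\geq ns$. Thus
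\begin{equation}\label{bar}
\theta[\varphi]\leq\varphi/s\quad\mbox{at the point of contact.}
\end{equation}
The opposite inequality holds if $\varphi$ touches $b_s^-$ from above.

Exhaust a front $S$ by smooth compact domains $O_j$; if $S$ is compact, take $O_j=S$. Let $f_j^\pm$ solve the linear equation \eqref{eq} on $O_j$ with boundary values $b_s^\pm$. Then
$$
b_s^-\leq f_j^-\leq f_j^+\leq b_s^+ .
$$
Indeed, if $f_j^+-b_s^+$ had a positive maximum $a$, then $\varphi=f_j^+-a$ would violate \eqref{bar}. The first inequality is symmetric, and the middle one is the maximum principle. By interior estimates, subsequences converge to solutions $f^-\leq f^+$ on $S$. Every solution lying between $b_s^-$ and $b_s^+$ lies between $f^-$ and $f^+$.

We claim that $w=f^+-f^-$ vanishes. If not, then $S$ is noncompact, $w>0$, and $\Delta w=w/s$. The Cheng--Yau estimate for the harmonic function $w\cos(t/\sqrt s)$ on $S\times(-\sqrt s,\sqrt s)$ bounds $|D\ln w|$. The function $\eta=(1+\mathsf d^2)^{1/2}$, with $\mathsf d$ the distance from a point of $S$, has $|D\eta|\leq1$ and $\Delta\eta\leq n$ weakly. So for small $\varepsilon>0$ the function $we^{-\varepsilon\eta}$ is a weak subsolution for $\Delta-1/(2s)$. Let $w_j$ be the difference of the two Dirichlet solutions on $O_j$ for the parameter $2s$. Then $\Delta w_j=w_j/(2s)$, $w_j\geq w$ on $\partial O_j$, and $w_j\leq b_{2s}^+-b_{2s}^-$. By the maximum principle,
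$$
we^{-\varepsilon\eta}\leq(b_{2s}^+-b_{2s}^-)\exp\bigl(-\varepsilon\min_{\partial O_j}\eta\bigr)\quad\mbox{on }O_j .
$$
Letting $j\to\infty$ proves the claim.

Thus the solution $f=f^\pm$ between the barriers is unique. Its graph is therefore invariant under the deck transformations of $S$. Let $\Gamma_s$ be the union of these graphs over all leaves.

To prove achronality, take two fronts, possibly equal. Let $\Pi_0$ be the graph of $f_j^+$ over the first, and $\Pi_1$ the graph of $f_j^-$ over the second. Suppose that the maximum of $\tau$ on the compact set $\Pi_0\times\Pi_1$ is positive, and is attained at $(z_0,z_1)$. If $z_0$ is a boundary point, then $\tau_+(z_1)>\tau_+(z_0)=\sqrt{2ns}$, contrary to $f_j^-\leq b_s^+$. Likewise $z_1$ is not a boundary point. So Lemma~5 applies with ${\cal H}_i=Z/s$, and it contradicts \eqref{Z}. Hence $\tau=0$ on $\Pi_0\times\Pi_1$, and in the limit on $\Gamma_s\times\Gamma_s$. $\square$

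\vskip0.2cm

{\bf Lemma 7}. {\it In each chart, for almost every $u$, the quotients
$$
w_\delta=\bigl(f(u+\delta,\cdot)-f(u,\cdot)\bigr)/\delta
$$
converge as $\delta\to0$, locally uniformly with all $x$-derivatives.}

\vskip0.2cm

{\bf Proof}. Work on a relatively compact product chart. There $f$ is bounded, and by interior estimates so are its $x$-derivatives. Choose $C_1$ larger than $\Phi$ on the region $|v|\leq\sup|f|$. A coordinate segment in this region with constant $x$ and $dv/du>C_1$ is timelike. By achronality, $f-C_1u$ is nonincreasing in $u$. So for almost every $u$ the quotients $w_\delta$ converge on a fixed countable dense set of points~$x$.

Subtracting the equations \eqref{eq} at $u+\delta$ and at $u$ shows that $(\Delta-1/s)w_\delta$ is bounded with all $x$-derivatives. Harnack's inequality for $C_1-w_\delta\geq0$ now bounds $w_\delta$ locally, and interior estimates bound its derivatives. Convergence on a dense set then implies the assertion. $\square$

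\medskip
Restrict $s$ to the positive integers and fix a countable atlas of the foliation. Its transition maps generate countably many local diffeomorphisms of transversals. Hence, for almost every $u\in I$, the conclusion of Lemma~7 holds for all $s$ along the entire leaf through $(u,x_0)$. Fix such a leaf.

The graph $\Gamma_s$ is differentiable at every point over this leaf. It has a unique tangent vector $T$ that is orthogonal to the cross-section and satisfies $g(T,V)=-1$. Put $p_s=\frac12g(T,T)$. This is a smooth function on the front, and in a chart
$$
T=\partial_u+Df+(f_u+|Df|^2)\partial_v,\qquad p_s=\Phi(u,f,x)-f_u-\tfrac12|Df|^2 .
$$
Achronality gives $p_s\geq0$.

Locally, replace $f$ by its Taylor polynomial of degree one in $u$. The resulting smooth graph satisfies \eqref{eq} to first order in $u$, by Lemma~7. In coordinates adapted to it, $\partial_u$ and $\Phi$ become $T$ and $p_s$ along our cross-section. So \eqref{ric} and the null energy condition give
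$$
0\leq\theta[f]\Phi_v-\Delta p_s-T(\theta[f])-|K[f]|^2 .
$$
Here $s\,T(\theta[f])=f_u+|Df|^2=\Phi-p_s+\frac12|Df|^2$. Using \eqref{conc}, we obtain
\begin{equation}\label{p}
\frac{p_s}s-\Delta p_s\geq|K[f]|^2+\frac1s\Bigl(\Phi-f\Phi_v+\frac12|Df|^2\Bigr)\geq|K[f]|^2 .
\end{equation}
A nonnegative supersolution dominates the minimal Green potential. With the heat kernel bound this yields
$$
p_s(x_0)\geq\int_0^\infty\!\!\int_Se^{-t/s}k_t(x_0,y)|K[f]|^2(y)\,dy\,dt\geq\frac sC\Av_{B(x_0,\sqrt s)}|K[f]|^2 .
$$

It remains to bound $p_s(x_0)$. Write $I=[u_0,u_1]$. Since $f-C_1u$ is nonincreasing, $\int_If_u\,du\geq f(u_1,x_0)-f(u_0,x_0)$. So \eqref{conc} and Lemma~6 give
$$
\int_Ip_s(u,x_0)\,du\leq\int_I\Phi(u,f,x_0)\,du+f(u_0,x_0)-f(u_1,x_0)\leq C'(1+s).
$$
By Fatou's lemma, $\mu(u)=1+C\liminf_{s\to\infty}p_s(u,x_0)/s$ is integrable. Theorem~2 is proved.

\medskip
We shall mostly use Theorem~2 through a Liouville property.

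\vskip0.2cm

{\bf Lemma 8}. {\it Suppose that $c\geq0$. On almost every front the following holds. Let $\alpha$ be a one-form with $D^*D\alpha=0$. Suppose that $\alpha=\Div{\cal A}(K[f])$ for all $f$, where ${\cal A}$ is a parallel linear map on two-tensors. Then $\alpha=0$.}

\vskip0.2cm

{\bf Proof}. Take $f_j$ and $\rho_j$ from Theorem~2. Let $\varphi$ be supported in $B_j=B(x_0,\rho_j)$ and equal to $1$ on $B(x_0,\rho_j/2)$, with $|d\varphi|\leq3/\rho_j$. Integrating by parts twice, we get, in $L^2$ norms,
$$
\|\varphi^2D\alpha\|\leq\frac{C}{\rho_j}\|\varphi\alpha\|,\qquad
\|\varphi\alpha\|^2\leq C\|K[f_j]\|_{B_j}\Bigl(\|\varphi^2D\alpha\|+\frac1{\rho_j}\|\varphi\alpha\|\Bigr).
$$
By volume doubling, $\Av_{B(x_0,\rho_j/2)}|\alpha|^2\leq C\mu(u)/\rho_j^2\to0$. Since $|\alpha|^2$ is subharmonic, the mean value inequality gives $\alpha=0$. $\square$

\section{The Holonomy Groups That Do Not Occur}

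Together with Theorem~1, the next statement proves the main theorem.

\vskip0.2cm

{\bf Theorem 3}. {\it The conditions in {\rm(a)}, {\rm(b)}, and {\rm(c)} are necessary.}

\vskip0.2cm

{\bf Proof}. Each of the curvature hypotheses implies the null energy condition, so we are in the setting of Section~3. There is a parallel splitting $E=E_0\oplus\dots\oplus E_r$, and every front splits as $\R^{n_0}\times S_1\times\dots\times S_r$.

By \eqref{cur}, the cyclic sum of $g(P(W)X,Y)$ vanishes. Hence for $W\in E_i$ the operator $P(W)$ acts only on $E_i$, and it is zero if $i=0$. For an orthonormal basis $e_a$ of $E_i$ put
\begin{equation}\label{xi}
\xi_i=\sum_aP(e_a)e_a=\Div\bigl(K_i-(\tr K_i)h_i\bigr).
\end{equation}
Here $K_i$ and $h_i$ are the restrictions to $E_i$, and we identify vectors with one-forms. We have $\sum\xi_i=\Div K-d\theta$. Passing to the cross-section $v=f$ replaces $K$ by $K[f]$ and adds $\Omega(Df,W)$ to $P(W)$. If $S_i$ is Ricci-flat, this leaves $\xi_i$ unchanged.

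For coordinate fields $X,Y$, the second Bianchi identity reads
\begin{equation}\label{bi}
(D_XP)(Y)-(D_YP)(X)=\nabla_{\partial_u}\bigl(\Omega(X,Y)\bigr).
\end{equation}
If the Lie algebra $\h_i$ of $H_i$ has a nonzero center, this center is spanned by a complex structure $J_i$. The form $\langle\Omega(X,Y),J_i\rangle$ is a nonzero multiple of the Ricci form of $S_i$. The cyclic identity gives
\begin{equation}\label{J}
\langle P(X),J_i\rangle=\sum_ag(P(X)e_a,J_ie_a)=-2g(J_i\xi_i,X).
\end{equation}

For a rigid factor we use the algebraic results of Alekseevsky and Galaev; see~[27]. Let $R_0$ be the curvature tensor of the compact symmetric space with isotropy algebra $\h_i$. Put $\h_i'={\bf sp}(1)$ and $\h_i''={\bf sp}(m)$ if $H_i=Sp(m)Sp(1)$. Otherwise put $\h_i'=\h_i$ and $\h_i''=0$. Every algebraic curvature tensor with values in $\h_i$ is a multiple of $R_0$ plus a Ricci-flat tensor with values in $\h_i''$. Every map $\R^{n_i}\to\h_i$ satisfying the cyclic identity is $R_0(\cdot,\zeta)$, for some vector $\zeta$, plus a map with values in $\h_i''$ whose trace \eqref{xi} is zero.

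\vskip0.2cm

{\bf Lemma 9}. {\it Let $H_i$ be rigid or equal to $U(m)$ with $m\geq1$. Suppose that $S_i$ is Ricci-flat for every front. Then $\xi_i\not\equiv0$. In the rigid case $\xi_i$ is a Killing field on every front.}

\vskip0.2cm

{\bf Proof}. For $U(m)$, if $\xi_i\equiv0$, then $\langle\Omega,J_i\rangle\equiv0$ by \eqref{J}. This contradicts the Ambrose--Singer theorem.

In the rigid case the $\h_i'$-component of $\Omega(X,Y)$ vanishes. The $\h_i'$-component of $P(W)$ is a nonzero constant times that of $R_0(W,\xi_i)$. So again $\xi_i\not\equiv0$.

The bundle with fiber $\h_i'$ is spanned on a front by parallel two-forms $\omega$. By \eqref{bi} the one-forms $\langle P(\cdot),\omega\rangle$ are closed. The operator $R_0$ maps $\h_i'$ onto itself, so all the forms $\omega(\xi_i,\cdot)$ are closed. Thus $A=D\xi_i$ satisfies
$$
\omega(AX,Y)+\omega(X,AY)=0\quad\mbox{for all }\omega\in\h_i'.
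$$
In particular $A$ vanishes on $E_i^\perp$. If $\h_i'={\bf sp}(1)$, then $A$ preserves the three K\"ahler forms and is therefore skew-symmetric.

In the other cases $R_0(AX,Y)+R_0(X,AY)=0$. Let the orthonormal basis $e_a$ of $E_i$ diagonalize the symmetric part of $A$, with eigenvalues $\lambda_a$. Let $\kappa_{ab}\geq0$ be the corresponding sectional curvatures of $R_0$. Since $R_0$ is Einstein, contraction gives $\sum_a\kappa_{ab}(\lambda_a+\lambda_b)=0$. Multiplying by $\lambda_b$ and summing, we get
$$
\sum_{a,b}\kappa_{ab}(\lambda_a+\lambda_b)^2=0.
$$
In a compact symmetric space $\kappa_{ab}=0$ implies $R_0(e_a,e_b)=0$. So $R_0(e_a,e_b)=0$ unless $\lambda_a=-\lambda_b$. Suppose that $\lambda\neq0$ is an eigenvalue. By the first Bianchi identity the sum of the eigenspaces for $\pm\lambda$ is $\h_i$-invariant, so it equals $E_i$. Both eigenspaces are tangent to flats. Hence the dimension of the symmetric space is at most twice its rank. Among irreducible spaces of compact type this happens only for $S^2$, whose isotropy group is not rigid. Thus $A$ is skew-symmetric. $\square$

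\vskip0.2cm

{\bf Lemma 10}. {\it Suppose that a front is compact. Then over a neighborhood of its leaf there are coordinates \eqref{g} with $K=0$ and $\Phi=\Phi(u,v)$. The levels of $(u,v)$ are exactly the cross-sections with zero mean curvature. In particular, if all fronts are compact, then the holonomy is decomposable.}

\vskip0.2cm

{\bf Proof}. The leaf $S_*$ is compact with finite fundamental group. It separates the simply connected manifold $\Sigma$ into two parts. Neither part has compact closure: by Reeb's global stability theorem~[28] that closure would be $S_*\times[0,1]$, whereas its boundary is connected. By local stability a neighborhood of $S_*$ is foliated as a product, and the same remarks apply to all its leaves.

Over one of these leaves choose a cross-section $\Pi$ with $\theta[f]$ constant. We show that the constant is zero, by the argument of Penrose's singularity theorem~[29]. Suppose that it is negative. Then the future null geodesics leaving $\Pi$ orthogonally, in the direction transversal to $L^\perp$, have focal points within a bounded affine parameter. Let ${\cal C}$ be the compact union of the segments up to this bound. Let $\Sigma^+$ be the part of $\Sigma$ on the side of increasing~$u$. The other normal null geodesics are generators, so the part of $\partial J^+(\Pi)$ over $\Sigma^+$ lies in ${\cal C}$.

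Suppose that a generator over $\Sigma^+$ meets $J^+(\Pi)$ at $z$. Its later points lie in $I^+(\Pi)$. It also meets $\partial J^+(\Pi)$, because its past half leaves the compact set $J^+(\Pi)\cap J^-(z)$. Consequently
$$
\Sigma^+\cap\pi(I^+(\Pi))=\Sigma^+\cap\pi({\cal C}).
$$
This set is nonempty, open, and closed in $\Sigma^+$. So $\Sigma^+\subset\pi({\cal C})$, a contradiction. A positive constant is excluded by reversing time.

We can therefore solve $\theta[f]=0$ smoothly in $u$, and $f$ is unique up to a function of $u$. In coordinates adapted to its graph, \eqref{ric} gives $\Delta\Phi+|K|^2\leq0$ for all $u,v$. Integration over the leaf gives $K=0$, and then $D\Phi=0$. The resulting product structure does not depend on any choices. So it is global when all fronts are compact. $\square$

\medskip
We now go through the cases.

\medskip
{\bf Types 3 and 4}. This step is local and adapts Galaev's argument for Einstein metrics~[9]. There is a nonzero central element $J=\sum\lambda_iJ_i$ of $\h$ such that $\sigma=\langle\Omega,J\rangle$ has the following property. In Type~3, $R(\cdot,\cdot)V=\sigma V$. In Type~4 we may take $V$ parallel, so that $\Phi_v=0$, and $R(\cdot,\cdot)W=\sigma V$ for some parallel unit section $W$ of $E_0$.

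In both cases $c=0$, because $R(V,U)V=cV$ and $\sigma(V,U)=0$. Also $\sigma(X,Y)=0$. In Type~3 this holds since $V$ is parallel along $L^\perp$. In Type~4 it follows from \eqref{cur} and $P(W)=0$. Choose $i$ with $\lambda_i\neq0$. Then $S_i$ is Ricci-flat for every front.

The function $q$ in \eqref{nec} is therefore affine on $E_i$. Being nonnegative, it is constant there. By \eqref{ric}, $g(\xi_i,X)=X(\Phi_v)$ for $X\in E_i$. In Type~4 this gives $\xi_i=0$. In Type~3 we have $R(U,X)V=X(\Phi_v)V$, so \eqref{J} gives
$$
g(\xi_i,X)=-2\lambda_ig(J_i\xi_i,X).
$$
Taking $X=\xi_i$, we again get $\xi_i=0$. This contradicts Lemma~9.

\medskip
{\bf Rigid orthogonal part}. Suppose that $n_0=0$ and all factors are rigid. Each $S_i$ is Einstein, with constant $k_i\geq0$ by Lemma~4. The functions $k_i$ are smooth on $\Sigma$ and constant on leaves.

On the open set where all $k_i$ are positive, the fronts are compact by Myers' theorem. By Lemma~10 the $k_i$ are locally constant there, so each component of this set is closed in $\Sigma$. The set cannot be all of $\Sigma$, again by Lemma~10. Hence it is empty. At every point, then, some $k_i$ vanishes, and \eqref{nec} gives $c\geq0$. So Theorem~2 applies.

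Contract \eqref{bi} twice over $E_i$, using an orthonormal frame parallel along $\partial_u$. The coordinate components of such a frame satisfy $\partial_ue_a=-Ke_a$. We obtain
$$
n_i\,\partial_uk_i=2\Div\xi_i-2k_i\tr K_i .
$$
This holds for every choice of cross-section, and the left side does not depend on the choice. If $k_i>0$, then $S_i$ is compact. Integrating over any copy of $S_i$ in the front gives $(\partial_uk_i)^2\leq4k_i^2\Av_{S_i}|K[f_j]|^2$. Now average over a ball of radius $\rho_j/2$ in the complementary factor. For large $j$, Theorem~2 and volume doubling give
$$
|\partial_u\ln k_i|\leq C\sqrt{\mu(u)}
$$
for almost all $u$ with $k_i>0$. The right side is integrable. Hence each $k_i$ is either everywhere positive or identically zero.

Thus some $k_i$ vanishes identically. By Lemma~9, $\xi_i$ is a Killing field tangent to a Ricci-flat factor, so $D^*D\xi_i=0$. By \eqref{xi} and Lemma~8 it vanishes on almost every front, and by continuity everywhere. This contradicts Lemma~9 and proves (a).

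\medskip
{\bf Type 1 with Ricci-flat fronts}. Suppose that the dominant energy condition holds and all fronts are Ricci-flat. By \eqref{nec} and \eqref{dec}, $c=0$. So $\kappa=\Phi_v$ does not depend on $v$. By \eqref{nec} again, $\Ric(U,X)=0$. Therefore
$$
d\kappa=\Div\bigl(K[f]-\theta[f]h\bigr)\quad\mbox{for all }f .
$$
The form $d\kappa$ is defined on the whole front, since $R(U,X)V=d\kappa(X)V$. The function $\Ric(U,U)$ is nonnegative and affine in $v$, with slope $-\Delta\kappa$. Hence $\Delta\kappa=0$, and $D^*D\,d\kappa=0$ by Bochner's formula. Lemma~8 and continuity give $d\kappa=0$ everywhere. Thus $R(\cdot,\cdot)V=0$, and $G$ is not of Type~1.

If every factor of $H$ is Ricci-flat, then so are the fronts. This proves (b).

\medskip
{\bf Einstein metrics}. Let $\Ric=\Lambda g$, so that $\Ric_h=\Lambda h$. Lemma~4 excludes $\Lambda<0$. Myers' theorem and Lemma~10 exclude $\Lambda>0$. Hence $N$ is Ricci-flat, and by the previous cases $G=H\ltimes\R^n$. Take $V$ parallel. Then $\Div K=d\theta$, so all $\xi_i$ vanish. Lemma~9 excludes the rigid factors and $U(m)$, including $U(1)=SO(2)$.

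Suppose that $H_i=SO(3)$. Then $S_i$ is flat for every front. For parallel fields $X,Y$ on $S_i$ consider the form
$$
\alpha=g(P(\cdot)X,Y)=\Div\bigl(X\otimes K(Y,\cdot)-Y\otimes K(X,\cdot)\bigr).
$$
It does not depend on the cross-section. It is closed by \eqref{bi}, and
$$
\Div\alpha=X(\Div K(Y))-Y(\Div K(X))=XY\theta-YX\theta=0.
$$
By Bochner's formula and Lemma~8, $\alpha=0$. So $E_i$ is flat, a contradiction.

It remains to exclude $H=\{1\}$. Here we use the coordinates of~[30] and the radial paths of Cairo~[12], and end with a form of Penrose's observation~[10]. In this case $R$ vanishes on pairs of vectors in $L^\perp$, and every curvature operator maps $L^\perp$ into $L$. Take a null geodesic $\gamma:\R\to N$ with $g(\dot\gamma,V)=-1$, and a parallel orthonormal frame $e_a$ orthogonal to $\dot\gamma$ and $V$. Consider the map
$$
(u,v,x)\mapsto\exp_{\gamma(u)}\Bigl(vV+\sum x^ae_a\Bigr).
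$$
By the Jacobi equation it sends $\partial_v$ and $\partial_a$ to the parallel transports of $V$ and~$e_a$. It sends $\partial_u$ to the parallel transport of $\dot\gamma$ plus a multiple of $V$. So the pullback of $g$ has the form \eqref{g} on all of $\R^{n+2}$, with $h$ Euclidean. The function $\Phi=\Phi(u,x)$ is harmonic in $x$, and $\Phi$ and $D\Phi$ vanish at $x=0$.

A path $x(u)$ supported in $[-t,t]$ lifts to a null curve starting at $\gamma(-t)$. This curve ends on the generator through $\gamma(t)$, at
$$
v=\int\bigl(\tfrac12|\dot x|^2+\Phi(u,x)\bigr)\,du .
$$
For fixed $t$ these integrals are bounded below. Otherwise the past half of that generator would lie in the compact set $J^+(\gamma(-t))\cap J^-(\gamma(t))$.

Take $x=\varphi(u)y$ with $\varphi\in C_0^\infty(\R)$ and $y\in\R^n$. The harmonic function $y\mapsto\int\Phi(u,\varphi y)\,du$ is bounded below by $-C(1+|y|^2)$. So it is a polynomial of degree at most two. The Taylor terms $\Phi_k$ of degree $k\geq3$ therefore satisfy $\int\varphi^k\Phi_k(u,y)\,du=0$ for all $\varphi$, and so they vanish. Hence $\Phi=\frac12Q_u(x,x)$ with $\tr Q_u=0$. By homogeneity, for each unit vector $y$ the quadratic form
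$$
I_y(\varphi,\varphi)=\int\bigl(\dot\varphi^2+Q_u(y,y)\varphi^2\bigr)\,du
$$
is nonnegative. Summing over an orthonormal basis gives $I_y(\varphi,\varphi)\leq n\int\dot\varphi^2du$. Given $\chi\in C_0^\infty(\R)$, choose $\varphi_j$ equal to $1$ near its support, with $\int\dot\varphi_j^2du\to0$. Then
$$
\Bigl(\int\chi\,Q_u(y,y)\,du\Bigr)^2=I_y(\chi,\varphi_j)^2\leq I_y(\chi,\chi)\,I_y(\varphi_j,\varphi_j)\to0 .
$$
Thus $Q_u=0$. Such a geodesic $\gamma$ passes through every point, so $N$ is flat and its holonomy is not special. This proves (c) and completes the proof of Theorem~3.

\end{document}
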